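\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\L{\mathcal{L}}
\def\ep{\varepsilon}

\title[Nonexistence of NLS ground states for every mass]{Nonexistence of normalized NLS ground states for every mass on defected grids with a ladder channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear Schr\"odinger energy on square grids with unbounded defects. On the graph formed by a half-grid and a half-ladder, Borrelli, Cangiotti, Dovetta and Tentarelli ruled out normalized ground states with small or large mass, and left intermediate masses open. We prove that there are no ground states for any mass and any power $p\in(2,6)$, and that the ground state level equals that of the ladder. This follows from a sharp inequality, valid on every defected grid in which each edge belongs to an infinite ladder. For large masses we also find the exact geometric condition: after finitely many further edges are removed, ground states exist if and only if some vertex has degree at most two.
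\end{abstract}

\maketitle

\section{Introduction and main results}

Standing waves of the focusing nonlinear Schr\"odinger equation on a metric graph $\M$ are described by the problem
\begin{equation}\label{eq:nls}
u''+|u|^{p-2}u=\lambda u\quad\text{on each edge},\qquad \sum_{e\succ z}\frac{du}{dx_e}(z)=0\quad\text{at each vertex }z,
\end{equation}
where $p>2$ and the sum collects the outgoing derivatives at $z$. One way to find solutions is to minimize the energy
\[
E(u,\M):=\frac12\int_\M|u'|^2\,dx-\frac1p\int_\M|u|^p\,dx
\]
on the set $H^1_\mu(\M)$ of functions in $H^1(\M)$ with mass $\|u\|_{L^2(\M)}^2=\mu$. We write $\E_\M(\mu)$ for the infimum, and call the minimizers (normalized) ground states. Another way is to fix $\lambda>0$ and minimize the quotient
\[
R_\lambda(u,\M):=\frac{\|u'\|_{L^2(\M)}^2+\lambda\|u\|_{L^2(\M)}^2}{\|u\|_{L^p(\M)}^2},\qquad u\in H^1(\M)\setminus\{0\}.
\]
Its infimum is denoted by $S_\M(\lambda)$, and its minimizers are, up to a factor, the action ground states.

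On a noncompact graph, the existence of minimizers depends on both the topology and the metric; see \cite{AST,AST2,DDGS} and the survey \cite{KNP}. We are concerned with the square grid $\Gamma:=(\R\times\Z)\cup(\Z\times\R)$. It was shown in \cite{ADST} that $\Gamma$ has ground states of every mass when $p\in(2,4)$, while a mass threshold appears for each $p\in[4,6)$. This is known as the dimensional crossover. By contrast, the ladder
\[
\L:=\Gamma\cap(\R\times[0,1])
\]
has ground states of every mass for every $p\in(2,6)$, by \cite{D}.

The effect of deleting edges from $\Gamma$ was first studied in \cite{DT}, whose results on ground states concern bounded defects. Here a \emph{defected grid} is any connected union of infinitely many closed edges of $\Gamma$. Ground states in the presence of unbounded defects were considered by Borrelli, Cangiotti, Dovetta and Tentarelli \cite{BCDT}. Their model for the competition between a two-dimensional and a one-dimensional region is the graph of Figure \ref{fig:G},
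\[
\G:=\Gamma\cap\big(\{x\le0\}\cup\{0\le y\le1\}\big).
\]
They proved that $\G$ has no ground states when the mass is small enough or large enough \cite[Theorems 1.2 and 1.3]{BCDT}, by energy asymptotics in the first case and by blow-up in the second. They left open whether the same holds for all masses, and asked which geometric properties allow the one-dimensional region to prevail. Our first result settles the former problem.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\draw (-4,-2) grid (0,3);
\draw (0,0) grid (5,1);
\foreach \i in {-4,...,0}{\draw[dashed] (\i,3)--(\i,3.7) (\i,-2)--(\i,-2.7);
 \foreach \j in {-2,...,3}{\fill (\i,\j) circle (2.5pt);}}
\foreach \j in {-2,...,3}{\draw[dashed] (-4,\j)--(-4.7,\j);}
\foreach \j in {0,1}{\draw[dashed] (5,\j)--(5.7,\j);
 \foreach \i in {1,...,5}{\fill (\i,\j) circle (2.5pt);}}
\end{tikzpicture}
\caption{The graph $\G$.}\label{fig:G}
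\end{figure}

\begin{theorem}[Nonexistence for every mass]\label{thm:G}
For every $p\in(2,6)$ and every $\mu>0$ one has $\E_\G(\mu)=\E_\L(\mu)$, and $\G$ has no ground state with mass $\mu$.
\end{theorem}

This is a special case of a result that also addresses the latter problem. By a \emph{ladder} we mean a horizontal or vertical copy of $\L$ in $\Gamma$. Its two straight lines are its \emph{rails}, and its other edges are its \emph{rungs}. Consider the following condition on a defected grid $\M$:
\begin{equation}\tag{L}\label{L}
\text{every edge of $\M$ belongs to a ladder contained in $\M$.}
\end{equation}
We say that $\M$ \emph{has a channel} if it contains arbitrarily long finite portions of a ladder whose vertices all have degree $3$ in $\M$.

\begin{theorem}[Grids covered by ladders]\label{thm:L}
Let $\M$ be a defected grid that satisfies \eqref{L} and is not a ladder.
\begin{enumerate}[label=(\roman*)]
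\item If $p>2$ and $\lambda>0$, then $R_\lambda(u,\M)>S_\L(\lambda)$ for every $u\in H^1(\M)\setminus\{0\}$.
\item If $p\in(2,6)$ and $\mu>0$, then $E(u,\M)>\E_\L(\mu)$ for every $u\in H^1_\mu(\M)$.
\item If $\M$ has a channel then, in the same ranges, $S_\M(\lambda)=S_\L(\lambda)$ and $\E_\M(\mu)=\E_\L(\mu)$, and neither infimum is attained.
\end{enumerate}
\end{theorem}

Besides $\G$, part (iii) applies to two crossing ladders, to a strip of any width crossed by a ladder, and to a half-grid with finitely or infinitely many disjoint half-ladders attached. Condition \eqref{L} plays for the ladder the role that assumption (H) of \cite{AST} plays for the real line. The fact that $\G$ satisfies \eqref{L} was already used in \cite{BCDT} for large masses.

The proof involves no asymptotics. We cut $\M$ into pieces, rearrange $u$ on each piece, and transplant the result onto $\L$. Each transplantation loses an explicit factor, independent of $\lambda$, while splitting the $L^p$ norm among several pieces produces a gain by concavity. If a strip with two or three rails carries at least $2/5$ of $\int|u|^p$, we separate this strip from the rest of the graph; for the horizontal ladder of $\G$, this is the cut used in \cite{BCDT} for small masses. Otherwise, we cut the rungs at minimum points of $u$, so that $\M$ falls apart into combs. In both cases the gain makes up for the loss.

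A condition on the local structure of $\M$ is unavoidable. Indeed, by \cite[Theorem 1.4]{BCDT}, ground states with large mass reappear when finitely many edges are removed from $\G\setminus\L$ so as to create a vertex of degree $1$. Our last result identifies the exact condition in this regime, with a mass threshold that does not depend on the graph.

\begin{theorem}[The sharp condition for large mass]\label{thm:large}
For every $p\in(2,6)$ there exists $\bar\mu>0$ such that the following holds for every $\mu\ge\bar\mu$ and every defected grid $\M$ other than a ladder.
\begin{enumerate}[label=(\roman*)]
\item If $\M$ has a vertex of degree at most $2$, then $\E_\M(\mu)<\E_\L(\mu)$.
\item If all vertices have degree at least $3$ and $\M$ has a channel, then $\M$ has no ground state with mass $\mu$.
\item If $\M$ is obtained from $\G$ by removing finitely many edges, then it has a ground state with mass $\mu$ if and only if it has a vertex of degree at most $2$.
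\end{enumerate}
\end{theorem}

In particular, Theorem \ref{thm:G} fails once the single edge $\{0\}\times[3,4]$ is removed from $\G$. Condition \eqref{L} forces all degrees to be at least $3$, and this weaker property is necessary for the conclusion of Theorem \ref{thm:L}(ii). We do not know whether it is also sufficient for every mass.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prel} relates the two minimization problems and contains the rearrangement and transplantation estimates.
\item Section \ref{sec:all} is devoted to Theorems \ref{thm:G} and \ref{thm:L}.
\item Section \ref{sec:large} is devoted to Theorem \ref{thm:large}.
\end{itemize}

\section{Preliminary results}\label{sec:prel}

Throughout the paper we write
\[
\theta:=1-\frac2p,\qquad Q(u,X):=\int_X\big(|u'|^2+\lambda u^2\big)\,dx,\qquad S:=S_\L(\lambda)>0,
\]
and $\|u\|_r$ is the $L^r$ norm of $u$ on its domain. Replacing $u$ by $|u|$, we may always consider nonnegative functions.

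We use two known facts. First, if $p\in(2,6)$ and $\mu>0$, then $\E_\L(\mu)$ is negative and attained \cite[Theorem 1.1]{D}. Second, a nontrivial nonnegative solution of \eqref{eq:nls} on a connected graph is positive, because at a zero all its outgoing derivatives would vanish (see \cite[Proposition 3.3]{AST}).

If $\M$ has a channel, every compactly supported function on $\L$ can be placed in the channel and extended by zero. By density,
\begin{equation}\label{eq:channel}
S_\M(\lambda)\le S_\L(\lambda)\qquad\text{and}\qquad\E_\M(\mu)\le\E_\L(\mu).
\end{equation}

\subsection{From the quotient to the energy}
The next lemma is a version, for two different graphs, of the relation between action and energy ground states found in \cite{DST}.

\begin{lemma}\label{lem:energy}
Let $X,Y$ be metric graphs and let $u\in H^1_\mu(X)$ satisfy $E(u,X)<0$. Set
\[
\lambda=\lambda_u:=\frac{\|u\|_p^p-\|u'\|_2^2}{\mu}\ge-\frac{2E(u,X)}{\mu}>0.
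\]
If $S_Y(\lambda)<R_\lambda(u,X)$, then $\E_Y(\mu)<E(u,X)$.
\end{lemma}

\begin{proof}
For every $w\ne0$ on either graph,
\[
\max_{t>0}\Big(E(tw)+\frac\lambda2\|tw\|_2^2\Big)=\frac\theta2R_\lambda(w)^{1/\theta}.
\]
For $w=u$ the maximum is attained at $t=1$, since $Q(u,X)=\|u\|_p^p$. By homogeneity there is $v\in H^1_\mu(Y)$ with $R_\lambda(v,Y)<R_\lambda(u,X)$. Hence
\[
E(v,Y)+\frac{\lambda\mu}2\le\frac\theta2R_\lambda(v,Y)^{1/\theta}<\frac\theta2R_\lambda(u,X)^{1/\theta}=E(u,X)+\frac{\lambda\mu}2.\qedhere
\]
\end{proof}

\subsection{Rearrangements and preimages}
Let $X$ be a metric graph, possibly disconnected, and let $u\in H^1(X)$ be bounded and nonnegative. Set
\[
m(t):=|\{u>t\}|,\qquad N(t):=\#\{u=t\},\qquad u^*(s):=\inf\{t\ge0:m(t)\le s\}.
\]
The decreasing rearrangement $u^*$, defined on $[0,\infty)$, has the same $L^r$ norms as $u$. Moreover, $u^*(s)>t$ if and only if $m(t)>s$. We need a localized form of the P\'olya--Szeg\H{o} inequality on graphs (see \cite{F,AST} and \cite[Proposition 2.2]{DDGS}).

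\begin{lemma}\label{lem:PS}
Assume that $N\ge1$ a.e.\ in $(0,\|u\|_\infty)$. Then $u^*\in H^1(\R^+)$. If $N\ge n$ a.e.\ in a subinterval $(a,b)$, then
\[
n^2\int_{\{a<u^*<b\}}|(u^*)'|^2\,ds\le\int_{\{a<u<b\}}|u'|^2\,dx.
\]
\end{lemma}

\begin{proof}
Let $s_1<s_2$ be such that $t_i:=u^*(s_i)\in[a,b]$. The set $A:=\{t_2<u<t_1\}$ has measure at most $s_2-s_1$, and $n(t_1-t_2)\le\int_A|u'|\,dx$ by the coarea formula. Therefore
\[
n^2\,\frac{(t_1-t_2)^2}{s_2-s_1}\le\int_A|u'|^2\,dx.
\]
Disjoint intervals $(s_1,s_2)$ give disjoint sets $A$. Summing over partitions and using Riesz's characterization of $H^1$, we obtain both claims, the first with $n=1$ and $(a,b)=(0,\|u\|_\infty)$.
\end{proof}

By a \emph{strip} we mean a set $\Gamma\cap(\R\times[i,j])$ or $\Gamma\cap([i,j]\times\R)$, where $i<j$ are integers. It has $j-i+1$ rails.

\begin{lemma}\label{lem:count}
Let $\M$ be a defected grid whose vertices have degree at least $3$, and let $0\le u\in H^1(\M)$. Let $t\in(0,\|u\|_\infty)$ be different from the values of $u$ at the vertices.
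\begin{enumerate}[label=(\alph*)]
\item One has $N(t)\ge2$. Moreover, $N(t)\ge3$ unless $\{u>t\}$ is contained in a single edge.
\item Let $\Sigma\subset\M$ be a strip, and let $X$ be the union of the edges of $\M$ that are not in $\Sigma$. Then $u$ takes the value $t$ on $X$ at least once if $X\cap\{u>t\}\ne\emptyset$, and at least twice if $|X\cap\{u>t\}|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $A$ of vertices where $u>t$ is finite, as $u$ vanishes at infinity. An edge with exactly one endpoint in $A$ contains a preimage of $t$ in its interior. An edge that meets $\{u>t\}$ and has no endpoint in $A$ contains two.

Suppose that $A\ne\emptyset$. Then at least two edges leave $A$ from its top row, going upwards or sideways. Indeed, the rightmost vertex of $A$ in that row has an edge going up or right, and the leftmost one has an edge going up or left. If these vertices coincide, at least two of the three directions are present. The same applies to the bottom row, and to the extreme columns.

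(a) If $A$ has at most one element, the claim follows from the first paragraph. Otherwise $A$ meets two rows or two columns, so at least four edges leave it.

(b) Let $\Sigma$ be horizontal. If $A$ has a vertex above or below $\Sigma$, the two edges found at the top or bottom row belong to $X$. If $A\subset\Sigma$, every edge of $X$ has an endpoint outside $A$. Hence each edge of $X$ that meets $\{u>t\}$ contains a preimage of $t$ in its interior. Since edges have length $1$, the claim follows.
\end{proof}

\subsection{Transplantation onto the ladder}
We now move a rearranged function onto $\L$ by prescribing its level sets, in the spirit of \cite{PS}.

\begin{proposition}\label{prop:trans}
Let $p>2$, $\lambda>0$, and let $X,u$ be as in Lemma \ref{lem:PS}. Then
\begin{equation}\label{eq:k}
Q(u,X)\ge k^{-\theta}S\,\|u\|_{L^p(X)}^2
\end{equation}
holds
\begin{enumerate}[label=(\alph*)]
\item with $k=3$, if $N(t)\ge2$ for a.e.\ $t>0$ such that $m(t)>1$;
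\item with $k=\sqrt7$, if $N(t)\ge2$ for a.e.\ $t\in(0,\|u\|_\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi:\L\to[0,\infty)$ be continuous, proper and onto, and affine with nonzero slope on each edge. Set $M(r):=|\{\psi<r\}|$ and $\phi:=M\circ\psi$. The map $\phi$ sends the length measure of $\L$ to the Lebesgue measure of $\R^+$, and $M'(r)=\sum_{\psi=r}|\psi'|^{-1}$. For $g\in H^1(\R^+)$, the coarea formula gives
\[
\int_\L|(g\circ\phi)'|^2\,dx=\int_0^\infty P(s)|g'(s)|^2\,ds,\qquad
P(M(r)):=\Big(\sum_{\psi=r}|\psi'|\Big)\Big(\sum_{\psi=r}\frac1{|\psi'|}\Big).
\]
Thus the function $v:=k^{-1/2}u^*(\phi/k)$ satisfies
\[
\|v\|_2=\|u\|_2,\qquad\|v\|_p^2=k^{-\theta}\|u\|_p^2,\qquad\|v'\|_2^2=\int_0^\infty\frac{P(ks)}{k^2}|(u^*)'(s)|^2\,ds.
\]
Since $Q(v,\L)\ge S\|v\|_p^2$, it suffices to choose $\psi$ so that $\|v'\|_2\le\|u'\|_2$.

(a) Let $\psi$ be the distance from a vertex. All slopes equal $1$. A generic level $r$ has three preimages if $r<1$, and six if $r>1$. Hence $P=9$ on $(0,3)$ and $P=36$ on $(3,\infty)$. With $k=3$ we get
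\[
\|v'\|_2^2=\int_0^1|(u^*)'|^2\,ds+4\int_1^\infty|(u^*)'|^2\,ds\le\|u'\|_2^2
\]
by Lemma \ref{lem:PS}, because $N\ge2$ a.e.\ in $(0,u^*(1))$.

(b) Define $\psi$ at the vertices by $\psi(i,j):=|i+\frac14|-\frac14+\frac j2$, for $i\in\Z$ and $j\in\{0,1\}$; see Figure \ref{fig:psi}. The slope is $1/2$ on the rungs and on the two edges between $i=-1$ and $i=0$, and it is $1$ elsewhere. The images of the rungs tile $\R^+$. The slopes at the preimages of a generic level $r$ are therefore as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
r&\text{slopes}&P\\\hline
(0,\frac12)&1,\frac12,\frac12&10\\
(\frac12,1)&1,1,1,\frac12,\frac12&28\\
(1,\infty)&1,1,1,1,\frac12&27
\end{array}
\]
So $P\le28$, and with $k=\sqrt7$ Lemma \ref{lem:PS} gives $\|v'\|_2^2\le4\|(u^*)'\|_2^2\le\|u'\|_2^2$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-3,0) grid (3,1);
\foreach \j in {0,1}{\draw[dashed] (-3.6,\j)--(-3,\j) (3,\j)--(3.6,\j);}
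\foreach \i/\a/\b in {-3/5/6,-2/3/4,-1/1/2,0/0/1,1/2/3,2/4/5,3/6/7}{
\fill (\i,0) circle (1.5pt) node[below]{$\a$};
\fill (\i,1) circle (1.5pt) node[above]{$\b$};}
\end{tikzpicture}
\caption{The values of $2\psi$ in the proof of Proposition \ref{prop:trans}(b).}\label{fig:psi}
\end{figure}

\section{Nonexistence for every mass: proof of Theorems \ref{thm:G} and \ref{thm:L}}\label{sec:all}

Fix $p>2$ and $\lambda>0$. In the next two lemmas $\M$ is any defected grid satisfying \eqref{L}, the function $u\in H^1(\M)$ is nonnegative with $\|u\|_p=1$, and
\[
\sigma(X):=\int_Xu^p\,dx\qquad\text{for }X\subset\M.
\]
Suppose that $\M$ is divided, up to a null set, into countably many disjoint pieces $X_i$, and that \eqref{eq:k} holds for $u|_{X_i}$ with a constant $k_i\le3$. Set $\sigma_i:=\sigma(X_i)$ and discard the pieces with $\sigma_i=0$. Since $x^{-\theta}\ge1-\theta\log x$ for $x>0$, we have
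\begin{equation}\label{eq:split}
\frac{Q(u,\M)}S\ge\sum_i\sigma_i(k_i\sigma_i)^{-\theta}\ge1-\theta\sum_i\sigma_i\log(k_i\sigma_i).
\end{equation}
We look for a division that makes the last sum negative.

\subsection{Functions that concentrate on a thin strip}

\begin{lemma}\label{lem:conc}
Assume that $\M$ contains a strip $\Sigma$ with two or three rails such that $\sigma(\Sigma)\ge2/5$. Then $Q(u,\M)\ge S$, and equality is possible only if $u$ vanishes outside a ladder contained in $\M$.
\end{lemma}

\begin{proof}
Let first $\Sigma$ have two rails, so that \eqref{eq:k} holds on $\Sigma$ with $k=1$. Set $\tau:=\sigma(\Sigma)$. If $\tau=1$ there is nothing to prove. Otherwise, by Lemma \ref{lem:count}(b) and Proposition \ref{prop:trans}(a), inequality \eqref{eq:k} holds with $k=3$ on the union of the remaining edges. The last sum in \eqref{eq:split} is then
\[
h(\tau):=\tau\log\tau+(1-\tau)\log\big(3(1-\tau)\big).
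\]
The function $h$ is convex, $h(1)=0$, and
\[
h\Big(\frac25\Big)=\frac15\log\frac{2916}{3125}<0.
\]
Hence $h<0$ on $[2/5,1)$, and $Q(u,\M)>S$.

Let now $\Sigma$ have three rails. It is the union of two ladders, and for any $w\in H^1(\Sigma)\setminus\{0\}$ one of them carries at least half of $\int_\Sigma|w|^p$. Applying the first case with $\Sigma$ in place of $\M$, we find
\[
Q(w,\Sigma)\ge S\|w\|_{L^p(\Sigma)}^2,
\]
with equality only if $w$ vanishes outside a ladder. This proves the lemma when $\sigma(\Sigma)=1$. It also shows that \eqref{eq:k} holds on $\Sigma$ with $k=1$, so for $\sigma(\Sigma)<1$ the argument above again gives $Q(u,\M)>S$.
\end{proof}

\subsection{Functions that do not concentrate}

\begin{lemma}\label{lem:spread}
If $\sigma(\Sigma)<2/5$ for every strip $\Sigma\subset\M$ with two or three rails, then $Q(u,\M)>S$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\gamma_2,\dots$ be the distinct lines that are rails of ladders contained in $\M$. No two of them share an edge. By \eqref{L}, an edge $e$ that lies on none of these lines is a rung of a ladder contained in $\M$. Cut $e$ at a minimum point of $u|_e$, and attach each of the two resulting segments to the rail of this ladder from which it starts. One of the segments may reduce to a point.

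Let $X_i$ be the comb formed by $\gamma_i$ and the segments attached to it. The combs partition $\M$ up to a null set. Moreover, $X_i$ lies in the union of the ladders of $\M$ having $\gamma_i$ as a rail, which is a strip with two or three rails. Thus $\sigma_i<2/5$.

We claim that $u|_{X_i}$ takes every value $t\in(0,\sup_{X_i}u)$ at least twice. If $u>t$ somewhere on $\gamma_i$, this is because $u$ tends to zero at both ends of $\gamma_i$. Otherwise $u>t$ at some point of an attached segment, while $u\le t$ at its base. The tip of the segment is a minimum point, so $u\le t$ there too, and the claim follows. By Proposition \ref{prop:trans}(b) we can take $k_i=\sqrt7$ for every $i$.

For $0\le x\le2/5$ we have $x^2\le\frac15x+\frac25(x-\frac15)_+$. Furthermore, $\sum_i(\sigma_i-\frac15)_+\le\frac25$. Indeed, each term is at most $\frac15$, and if three or more terms are nonzero their sum is at most $1-\frac35$. It follows that $\sum_i\sigma_i^2\le\frac15+\frac4{25}=\frac9{25}$. Using $\log x\le x-1$, we obtain
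\[
\sum_i\sigma_i\log(\sqrt7\,\sigma_i)\le\sqrt7\sum_i\sigma_i^2-1\le\frac{9\sqrt7}{25}-1<0,
\]
and we conclude by \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
(i) We may assume that $u\ge0$ and $\|u\|_p=1$. Lemmas \ref{lem:conc} and \ref{lem:spread} give $R_\lambda(u,\M)\ge S$. If equality holds, then $u$ vanishes outside a ladder $\Sigma\subset\M$, and $u|_\Sigma$ minimizes $R_\lambda(\cdot,\Sigma)$. A multiple of $u|_\Sigma$ then solves \eqref{eq:nls} on $\Sigma$, so $u>0$ on $\Sigma$. But $\M$ is connected and different from $\Sigma$, so some edge not in $\Sigma$ has an endpoint on $\Sigma$. There $u=0$ by continuity, a contradiction.

(ii) If $E(u,\M)\ge0$, the claim follows from $\E_\L(\mu)<0$. If $E(u,\M)<0$, apply (i) with $\lambda=\lambda_u$, and then Lemma \ref{lem:energy}.

(iii) Combine (i) and (ii) with \eqref{eq:channel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
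The graph $\G$ is the union of $\L$ and of the ladders $\Gamma\cap([i-1,i]\times\R)$ with $i\le0$, so it satisfies \eqref{L}. It has a channel in $\{x\ge1\}$. Hence Theorem \ref{thm:L}(iii) applies.
\end{proof}

\section{Large masses: proof of Theorem \ref{thm:large}}\label{sec:large}

Let $p\in(2,6)$, and fix $w\in C_c^\infty(\R)$ with unit mass and negative energy. The function $\mu^{2/(6-p)}w(\mu^{(p-2)/(6-p)}x)$ has mass $\mu$ and energy $\mu^{(p+2)/(6-p)}E(w,\R)$. For large $\mu$ its support fits in one edge of $\L$. Therefore there is $c=c(p)>0$ such that, for large $\mu$, every function $u$ with mass $\mu$ and energy at most $\E_\L(\mu)$ satisfies
\begin{equation}\label{eq:lambda}
\lambda_u\ge c\,\mu^{\frac{2(p-2)}{6-p}}.
\end{equation}

\subsection{A vertex of degree at most two}

\begin{proof}[Proof of Theorem \ref{thm:large}(i)]
Let $u>0$ be a ground state with mass $\mu$ on $\L$. Set $\lambda:=\lambda_u$, $\ell:=\sqrt\lambda$, $a:=u^*(1)>0$, and
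\[
Q_0:=\int_0^1\big(4|(u^*)'|^2+\lambda(u^*)^2\big)\,ds,\qquad P_0:=\int_0^1(u^*)^p\,ds.
\]
Since $a^2\le\mu$ and $\frac{2}{6-p}>\frac12$, estimate \eqref{eq:lambda} gives $a^{p-2}\le\lambda/2$ for large $\mu$. By Lemma \ref{lem:count}(a), $N\ge2$ a.e.\ in $(0,\|u\|_\infty)$ and $N\ge3$ a.e.\ in $(0,a)$. Lemma \ref{lem:PS} then yields
\[
0=Q(u,\L)-\|u\|_p^p\ge Q_0-P_0+\int_1^\infty\Big(9|(u^*)'|^2+\frac\lambda2(u^*)^2\Big)ds\ge Q_0-P_0+\frac3{\sqrt2}\,\ell a^2.
\]
Define $v\in H_0^1(-1,1)$ by
\[
v(x):=u^*(2|x|)\quad\text{if }|x|\le\tfrac12,\qquad v(x):=a\,\frac{\sinh(\ell(1-|x|))}{\sinh(\ell/2)}\quad\text{if }|x|\ge\tfrac12.
\]
As $2<3/\sqrt2$, for large $\mu$ we have $Q(v,(-1,1))=Q_0+2\ell\coth(\ell/2)a^2<P_0$. Also $\|v\|_p^p\ge P_0$, and hence
\[
R_\lambda(v,(-1,1))<P_0^\theta\le\|u\|_p^{p-2}=R_\lambda(u,\L).
\]
At a vertex of degree $2$ we place $v$ on the two incident edges. At a vertex of degree $1$ we use $v|_{[0,1]}$, whose quotient is $2^{-\theta}$ times that of $v$. Extending by zero, we get $S_\M(\lambda)<R_\lambda(u,\L)$, and Lemma \ref{lem:energy} concludes the proof.
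\end{proof}

\subsection{All degrees at least three}
We first show that a ground state concentrates on one edge, as was done for $\G$ in \cite{BCDT} by a different method. We then move away from this edge until $\M$ first differs from a ladder, and build a better competitor there.

\begin{proof}[Proof of Theorem \ref{thm:large}(ii)]
Suppose that $u>0$ is a ground state with mass $\mu$ on $\M$. It solves \eqref{eq:nls} with $\lambda=\lambda_u$, and $E(u,\M)\le\E_\L(\mu)$ by \eqref{eq:channel}. Lemma \ref{lem:energy} gives $R_\lambda(u,\M)\le S_\L(\lambda)$.

We dilate $\M$ and $\L$ by $\ell:=\sqrt\lambda$ and replace $u$ by $\lambda^{-1/(p-2)}u(\cdot/\ell)$, keeping the same names. Now all edges have length $\ell$, $\lambda=1$, and
\begin{equation}\label{eq:resc}
u''=(1-V)u,\quad V:=u^{p-2},\qquad\|u\|_p^{p-2}=R_1(u,\M)\le S_\L(1).
\end{equation}
By \eqref{eq:lambda}, it suffices to reach a contradiction for large $\ell$. All the estimates below, as $\ell\to\infty$, are uniform in $\M$ and $u$.

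\smallskip
\emph{Step 1: concentration on one edge.} Testing with functions supported in one edge gives $S_\L(1)\le S_\R(1)+o(1)$. In particular, $\|u\|_{H^1}^2=\|u\|_p^p$ is bounded. Let $e_0$ be an edge where $u$ attains its maximum, and let $\delta$ be the supremum of $u$ on the other edges. We use Lemmas \ref{lem:PS} and \ref{lem:count}(a), and test $S_\R(1)$ with $u^*(2|x|)$, to get
\[
(S_\R(1)+o(1))\|u\|_p^2\ge Q(u,\M)\ge S_\R(1)\|u\|_p^2+5\int_{\{u^*<\delta\}}|(u^*)'|^2\,ds.
\]
Consequently $\delta^2\le2\|u\|_2\|(u^*)'\|_{L^2(\{u^*<\delta\})}=o(1)$.

\smallskip
\emph{Step 2: relations between the values at the vertices.} Identify an edge $zw\ne e_0$ with $[0,\ell]$, with $z$ at $0$, and let $\ep\le\delta^{p-2}\le1/2$ be the maximum of $V$ on it. Let $h_{zw}$ solve $h''=(1-V)h$ with $h(0)=1$ and $h(\ell)=0$. Set $\alpha_{zw}:=-h_{zw}'(0)$ and $\beta_{zw}:=-h_{zw}'(\ell)$. With $\omega:=\sqrt{1-\ep}$, the maximum principle gives
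\[
\frac{\sinh(\ell-x)}{\sinh\ell}\le h_{zw}(x)\le\frac{\sinh(\omega(\ell-x))}{\sinh(\omega\ell)}.
\]
Since $\omega\ge e^{-\ep}$ and $\frac{d}{d\omega}\log\frac{\sinh(\omega\ell)}\omega\le\ell$, it follows that
\begin{equation}\label{eq:ab}
e^{-\ep}\coth\ell\le\alpha_{zw}\le\coth\ell,\qquad\frac1{\sinh\ell}\le\beta_{zw}\le\frac{e^{\ep\ell}}{\sinh\ell}.
\end{equation}
On this edge $u=u(z)h_{zw}+u(w)h_{wz}$, so the outgoing derivative of $u$ at $z$ is
\begin{equation}\label{eq:der}
-\alpha_{zw}u(z)+\beta_{wz}u(w).
\end{equation}

Let $D_k$ be the set of vertices at distance $k\ell$ from $e_0$, and set
\[
m_k:=\min_{D_k}u,\qquad M_k:=\sup_{j\ge k}\max_{D_j}u,\qquad\eta_k:=(\ell+1)M_{k-1}^{p-2}\quad(k\ge1).
\]
The function $u$ is convex on every edge other than $e_0$. Hence $\ep\le M_{k-1}^{p-2}$ on the edges at a vertex $z\in D_k$ with $k\ge1$. The vertex condition and \eqref{eq:ab} then give
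\begin{equation}\label{eq:mean}
\sum_{w\sim z}u(w)\le(\deg z)(\cosh\ell)\,u(z)\le e^{\eta_k}\sum_{w\sim z}u(w).
\end{equation}
As $\eta_k\le\eta_1=o(\ell)$ and $(\eta_k)$ is nonincreasing, we deduce that
\begin{equation}\label{eq:decay}
M_k\le\frac{e^{\eta_k}}{\cosh\ell}M_{k-1}\le e^{-\ell+o(\ell)}M_{k-1},\qquad\sum_{k\ge1}\eta_k=o(\ell).
\end{equation}
In particular, $M_k=\max_{D_k}u$.

\smallskip
\emph{Step 3: the first difference from a ladder.} Let $B_k$ be the union of $e_0$ and of the edges with an endpoint in $D_0\cup\dots\cup D_{k-1}$, so that $B_0=e_0$. Define $B_k^\L\subset\L$ in the same way, starting from a rung. Let $n\ge0$ be the largest integer for which there is an isomorphism from $B_n$ to $B_n^\L$ that sends $e_0$ to this rung.

Every $4$-cycle of the grid bounds a cell, so a subgraph isomorphic to a finite ladder is a straight row of cells. Since $\M$ is connected and is not a ladder, $n$ is finite.

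If $n\ge1$, the isomorphism can be chosen so that every edge joining two vertices of $D_n$ corresponds to one of the two rungs at distance $n\ell$ from the central one. For $n=1$, this is because such edges form a partial matching between the neighbors of one endpoint of $e_0$ and those of the other. For $n\ge2$, it is because vertices of $D_n$ at opposite ends of the row of cells cannot be adjacent.

Let $B$ be the union of $B_n$ and these edges, regarded as a subgraph of both $\M$ and $\L$. We call an edge of $\M$ \emph{outgoing} if it joins $D_n$ to $D_{n+1}$. At least one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item some vertex of $D_n$ has degree $4$ in $\M$;
\item $n\ge1$, and one of the two rungs of $\L$ with endpoints in $D_n$ is missing from $B$.
\end{enumerate}
Indeed, otherwise $B$ is a row of $2n$ cells (the edge $e_0$ if $n=0$) with four outgoing edges. These end at distinct vertices, because a vertex outside a rectangle has at most one neighbor in it. Then $B_{n+1}$ is isomorphic to $B_{n+1}^\L$, against the choice of $n$.

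\smallskip
\emph{Step 4: $M_n\le e^{o(\ell)}m_n$.} Set $y_k:=\log(M_k/m_k)$ and $\Delta_k:=(y_k-y_{k-1})_+$. The quantity $|u'|^2-u^2+\frac2pu^p$ is constant on $e_0$. By \eqref{eq:ab}, \eqref{eq:der} and the vertex condition, at an endpoint $z$ of $e_0$ it equals
\[
\big((\deg z-1)^2-1\big)u(z)^2+o(M_0^2).
\]
Thus $3M_0^2\le8m_0^2+o(M_0^2)$, and $y_0\le\log2$. This settles the case $n=0$.

Let $n\ge1$. By \eqref{eq:mean} we have $m_n\ge m_{n-1}/(4\cosh\ell)$, so \eqref{eq:decay} gives $\Delta_n\le\eta_n+\log4$. For $1\le k<n$, each vertex of $D_k$ has exactly one neighbor in each of $D_{k-1}$, $D_k$ and $D_{k+1}$. Hence \eqref{eq:mean} gives
\[
e^{-y_k}\ge e^{-\eta_k}\,\frac{m_{k-1}+m_k+m_{k+1}}{M_{k-1}+M_k+M_{k+1}}.
\]
The fraction is an average of the numbers $e^{-y_j}$, with weights proportional to $M_j$. By Jensen's inequality,
\[
M_{k-1}(y_k-y_{k-1})\le\eta_k(M_{k-1}+M_k+M_{k+1})+M_{k+1}(y_{k+1}-y_k).
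\]
In view of \eqref{eq:decay}, this implies $\Delta_k\le3\eta_k+\frac12\Delta_{k+1}$. Summing over $1\le k<n$, we obtain
\[
y_n-y_0\le\sum_{k=1}^n\Delta_k\le6\sum_{k\ge1}\eta_k+2\Delta_n=o(\ell).
\]

\smallskip
\emph{Step 5: the competitor.} We construct $v\in H^1(\L)$ and a potential $W\ge0$ on $\L$. On $B$ we set $v:=u$ and $W:=V$. For each $z\in D_n$, we assign distinct outgoing edges $zw$ of $\M$ to the edges of $\L$ at $z$ that are not in $B$. This is possible because $\deg z\ge3$. Each assigned edge carries the function $u(z)h_{zw}$ and the potential $V|_{zw}$.

On an edge of a rail, we take these as $v$ and $W$. A missing rung $zz'$ receives a pair $(f,V_1)$ from an edge $zw$, and a pair $(g,V_2)$ from an edge $z'w'$. There we set $v:=f+g$ and $W:=\max\{V_1,V_2\}$. On the rest of $\L$ we set $v=W=0$. Then $v$ is continuous and, since no edge of $\M$ is used twice,
\begin{equation}\label{eq:W}
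\int_\L W^{\frac p{p-2}}\,dx\le\int_\M u^p\,dx.
\end{equation}

Let $q(X):=\int_X(|v'|^2+v^2-Wv^2)\,dx$. Integration by parts, the vertex conditions and \eqref{eq:der} give
\[
q(B)=\sum_{zw\text{ outgoing}}\big(-\alpha_{zw}u(z)^2+\beta_{wz}u(z)u(w)\big),
\]
where $z$ denotes the endpoint in $D_n$. The rail edge to which $zw$ is assigned contributes $\alpha_{zw}u(z)^2$. On a missing rung we have $Wv^2\ge V_1f^2+V_2g^2+2V_1fg$, so another integration by parts gives
\[
q(zz')\le\alpha_{zw}u(z)^2+\alpha_{z'w'}u(z')^2-2\beta_{zw}u(z)u(z').
\]
When we add these contributions, the terms with $\alpha$ cancel for all assigned edges. In case (A) some outgoing edge is not assigned, and leaves a term $-\alpha_{zw}u(z)^2$. In case (B) there is a term $-2\beta_{zw}u(z)u(z')$. By \eqref{eq:ab}, each term of either kind is at most $-e^{-\ell}m_n^2$. There are at most twelve outgoing edges, so \eqref{eq:ab}, \eqref{eq:decay} and Step 4 yield
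\[
q(\L)\le-e^{-\ell}m_n^2+12\,e^{-\ell+o(\ell)}M_nM_{n+1}\le\big(-e^{-\ell}+e^{-2\ell+o(\ell)}\big)m_n^2<0
\]
for large $\ell$. By H\"older's inequality and \eqref{eq:W},
\[
Q(v,\L)<\int_\L Wv^2\,dx\le\|u\|_p^{p-2}\|v\|_p^2,
\]
which contradicts \eqref{eq:resc}.
\end{proof}

\subsection{Removing finitely many edges}

\begin{proof}[Proof of Theorem \ref{thm:large}(iii)]
The graph $\M$ has a channel, so by (ii) it has no ground state if all degrees are at least $3$. Otherwise $\E_\M(\mu)<\E_\G(\mu)$, by (i) and Theorem \ref{thm:G}. We conclude by the compactness argument of \cite{ADST,DT,BCDT}, which we recall.

By the one-dimensional Gagliardo--Nirenberg inequality
\[
\|u\|_p^p\le C\|u\|_2^{\frac p2+1}\|u'\|_2^{\frac p2-1},
\]
valid on every connected noncompact graph, $\E_\M(\mu)$ is finite and a minimizing sequence $(u_j)_j$ is bounded in $H^1(\M)$. Along a subsequence, it converges weakly and locally uniformly to a function $u$ with mass $\nu\in[0,\mu]$.

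Suppose that $0<\nu<\mu$. Multiplication by a constant shows that every $w$ with mass in $(0,\mu)$ satisfies $E(w,\M)>\mu^{-1}\|w\|_2^2\,\E_\M(\mu)$. The Brezis--Lieb lemma \cite{BL} then gives the contradiction
\[
\E_\M(\mu)=E(u,\M)+\lim_jE(u_j-u,\M)>\frac\nu\mu\E_\M(\mu)+\frac{\mu-\nu}\mu\E_\M(\mu).
\]
Suppose that $\nu=0$. Let $\chi:\M\to[0,1]$ be a Lipschitz function that vanishes at the endpoints of the removed edges and equals $1$ outside a compact set. Extended by zero, $\chi u_j$ belongs to $H^1(\G)$, has mass $\mu+o(1)$, and has energy at most $\E_\M(\mu)+o(1)$. This gives $\E_\G(\mu)\le\E_\M(\mu)$, again a contradiction.

Hence $\nu=\mu$. Then $u_j\to u$ in $L^2(\M)$ and in $L^p(\M)$, and $u$ is a ground state.
\end{proof}

\end{document}
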